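\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Xc}{\mathcal X}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
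\newcommand{\wt}{\widetilde}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{I^{\rm Dr}}
\newcommand{\Ue}{U^{\rm ext}}
\newcommand{\sK}{\mathsf K}
\newcommand{\sff}{\mathsf f}

\begin{document}

\title{\Large\bf Isomorphism between the $R$-matrix and Drinfeld presentations of quantum affine algebras: roots of unity and arbitrary ground rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For generic $q$, the Gauss decomposition identifies the $R$-matrix and Drinfeld presentations of a quantum affine algebra of classical type, by theorems of Ding--Frenkel and Jing--Liu--Molev. We determine, in all classical types, exactly when this remains true over a commutative ring. Only finitely many values of $q$ are exceptional. In type $C_n$ over a field with $q^4\ne1$, the isomorphism holds if and only if $q^8\neq1$ and, for $n\geqslant3$, also $q^6\ne1$. At these exceptional values we find the relations missing from Drinfeld's list.
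\end{abstract}

\tableofcontents

\section{Introduction}

A quantum affine algebra $U_q(\wh\g)$ can be described by Chevalley generators, by Drinfeld's currents \cite{Dr}, or by two matrices subject to $RLL$ relations \cite{RS}. For an indeterminate $q$, the first two descriptions were matched by Beck \cite{B}. Ding and Frenkel \cite{DF} showed in type $A$ that the Gauss decomposition turns the third description into the second. Jing, Liu and Molev proved this in type $C$ \cite{JLM1} and then in types $B$ and $D$ \cite{JLM2}. The method has since been applied to twisted algebras \cite{JZL}, two-parameter algebras \cite{MT} and superalgebras \cite{HoT,XLZ}. For Yangians and quantum groups of finite type, $R$-matrix presentations are available for arbitrary nontrivial finite-dimensional representations \cite{GRW,W}.

The proofs in \cite{JLM1,JLM2} do not specialize to roots of unity. The inverse map is built from the universal $R$-matrix, which has poles there, and the proof of the Serre relations divides by infinitely many $q$-numbers. Integral forms have been studied in \cite{BK,FT,HuT}, and Gauss decompositions of Yangians in positive characteristic in \cite{BT,CH}. It seems not to have been decided, however, whether Drinfeld's relations still present the $R$-matrix algebra after $q$ is specialized. We answer this question for all classical types and all ground rings over which these relations make sense.

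Let $\g$ be of type $A_n$ $(n\geqslant1)$, $B_n$ $(n\geqslant3)$, $C_n$ $(n\geqslant2)$ or $D_n$ $(n\geqslant4)$, and let $N=n+1$, $2n+1$, $2n$, $2n$ accordingly. Denote by $\ep_1,\dots,\ep_N$ the weights of the vector representation. In type $A$ we take them to be orthonormal. Otherwise $\ep_1,\dots,\ep_n$ are orthonormal and $\ep_{a'}=-\ep_a$, where $a'=N+1-a$. The simple roots are $\al_i=\ep_{a_i}-\ep_{b_i}$, where $(a_i,b_i)=(i,i+1)$, except that $(a_n,b_n)=(n-1,n+1)$ in type $D$. Put
\[
A_{ij}=\frac{2(\al_i,\al_j)}{(\al_i,\al_i)},\qquad q_i=q^{(\al_i,\al_i)/2},\qquad
[k]_q=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad \kappa=q-q^{-1}.
\]
Let $\Ac$ be the subring of $\FF=\mathbb Q(q^{1/2})$ generated by all $q_i^{\pm1}$ and $(q_i-q_i^{-1})^{-1}$. Our ground ring $\kk$ is any commutative $\Ac$-algebra. Both algebras below are algebras over $Z=\kk[q^{\pm c/2}]$, and depend on an arbitrary series $\theta(u)\in1+uZ[[u]]$.

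Outside type $A$ put $\bar a=-\overline{a'}$, where for $a\leqslant n$ the number $\bar a$ is $n-a+\frac12$, $n-a+1$, $n-a$ in types $B$, $C$, $D$. Let $\varsigma_a=-1$ for $a>n$ in type $C$ and $\varsigma_a=1$ in all other cases. Set $Q_{ab}=q^{\bar a-\bar b}\varsigma_a\varsigma_b\,e_{a'b'}\ot e_{ab}$, and set $Q_{ab}=0$ in type $A$. With $P=\sum e_{ab}\ot e_{ba}$ and $Q=\sum Q_{ab}$, define
\begin{align}
\mathsf R&=\sum_{a,b}q^{(\ep_a,\ep_b)}e_{aa}\ot e_{bb}+\kappa\sum_{a<b}e_{ab}\ot e_{ba}-\kappa\sum_{a>b}Q_{ab},\notag\\
R(u)&=\frac1{qu-q^{-1}}\Big((u-1)\,\mathsf R+\kappa P-\frac{\kappa\,\xi\,(u-1)}{u-\xi}\,Q\Big).\label{R}
\end{align}
Here $\xi=q^{2-N}$ in types $B$, $D$ and $\xi=q^{-2-N}$ in type $C$. This is the matrix $\overline R(u)$ of \cite{JLM1,JLM2}. It satisfies the Yang--Baxter equation and $R_{12}(u)R_{21}(u^{-1})=1$.

The algebra $U(R)_\kk$ is generated by the coefficients of $N\times N$ matrices $L^\pm(u)=[\ell^\pm_{ab}(u)]$ of power series in $u^{\pm1}$. The constant terms of $L^+(u)$ and $L^-(u)$ are lower and upper triangular, respectively, with mutually inverse diagonal entries, and
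\begin{equation}\label{RLL}
\begin{aligned}
R(u/v)L_1^\pm(u)L_2^\pm(v)&=L_2^\pm(v)L_1^\pm(u)R(u/v),\\
R(q^cu/v)L_1^+(u)L_2^-(v)&=\theta(u/v)\,L_2^-(v)L_1^+(u)R(q^{-c}u/v).
\end{aligned}
\end{equation}
Denominators are cleared in the first relation and expanded in $u/v$ in the second. The series $\theta$ allows for any scalar normalization of the $R$-matrix.

Over a ring, the relations among the root currents have to be written without superfluous factorials. Let $\Fc$ be the free $\Ac$-algebra on letters $x_{i,r}$ $(1\leqslant i\leqslant n$, $r\in\ZZ)$ of degree $\al_i$. We call $i$ the \emph{color} of $x_{i,r}$. For a fixed sequence of colors, identify the word $x_{i_1,r_1}\cdots x_{i_k,r_k}$ with $z_1^{r_1}\cdots z_k^{r_k}$, and give $z_a$ the color $i_a$. Then each homogeneous component of $\Fc$ is a module over the ring $\La$ of Laurent polynomials symmetric in the variables of each color. For $w$ of degree $\ga$ put $\ad_iw=x_{i,0}w-q^{(\al_i,\ga)}wx_{i,0}$. Let $\Id$ be the ideal generated by the $\La$-multiples of the quadratic and Serre elements
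\begin{gather*}
x_{i,1}x_{i,0}-q_i^2x_{i,0}x_{i,1},\qquad
x_{i,1}x_{j,0}+x_{j,1}x_{i,0}-q^{(\al_i,\al_j)}(x_{j,0}x_{i,1}+x_{i,0}x_{j,1}),\\
\ad_i^{\,1-A_{ij}}x_{j,0}\qquad(i\ne j).
\end{gather*}
Over $\mathbb Q$ these multiples span the usual relations.

Put $\al_0=-\ep_1$ (this is not the affine simple root) and, for $0\leqslant i,j\leqslant n$,
\[
g_{ij}(u)=\frac{q^{(\al_i,\al_j)}u-1}{u-q^{(\al_i,\al_j)}},\qquad
\theta_{ij}(u)=\frac{g_{ij}(q^{-c}u)}{g_{ij}(q^cu)},\quad\text{except that}\quad\theta_{00}=\theta.
\]
The \emph{extended Drinfeld algebra} $\Ue_\kk$ is generated by the coefficients of $x_i^\pm(u)=\sum_{r\in\ZZ}x^\pm_{i,r}u^{-r}$ for $1\leqslant i\leqslant n$ and of power series $\phi_i^\pm(u)$ in $u^{\pm1}$ for $0\leqslant i\leqslant n$. The constant terms of $\phi^+_i(u)$ and $\phi_i^-(u)$ are mutually inverse, both substitutions $x_{i,r}\mapsto x^\pm_{i,\pm r}$ annihilate $\Id$, and
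\begin{gather}
[\phi_i^\pm(u),\phi_j^\pm(v)]=0,\qquad \phi_i^+(u)\phi_j^-(v)=\theta_{ij}(u/v)\,\phi_j^-(v)\phi_i^+(u),\label{pp}\\
\phi_i^\ve(u)\,x_j^\pm(v)=g_{ij}(q^{\mp\ve c/2}u/v)^{\pm1}\,x_j^\pm(v)\,\phi_i^\ve(u),\label{px}\\
[x_i^+(u),x_j^-(v)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}\Big(\delta(q^{-c}u/v)\,\phi_i^-(q^{c/2}v)-\delta(q^cu/v)\,\phi_i^+(q^{c/2}u)\Big).\label{xx}
\end{gather}
Here $\ve=\pm$, relation \eqref{px} is expanded in $u^\ve$, and $\delta(u)=\sum_{r\in\ZZ}u^r$. Omitting $\phi_0^\pm(u)$ gives Drinfeld's presentation of $U_q(\wh\g)$, with $\phi_i^+=\varphi_i$ and $\phi_i^-=\psi_i$ in the notation of \cite{JLM1}.

Write $L^\pm(u)=F^\pm(u)H^\pm(u)E^\pm(u)$, with $F^\pm=[f^\pm_{ab}]$ lower unitriangular, $H^\pm=\operatorname{diag}[h_a^\pm]$ and $E^\pm=[e^\pm_{ab}]$ upper unitriangular. Set
\[
X_i^+(u)=e^+_{a_ib_i}(q^{c/2}u)-e^-_{a_ib_i}(q^{-c/2}u),\qquad
X_i^-(u)=f^+_{b_ia_i}(q^{-c/2}u)-f^-_{b_ia_i}(q^{c/2}u).
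\]
Let $s_i=a_i$, except that $s_n=n+1$ in type $C$. Let $\kappa_i^\pm=q_i-q_i^{-1}$, except that $\kappa_n^+=\kappa$ in type $B$. We study the assignment
\begin{equation}\label{Phi}
\Phi:\quad x_i^\pm(u)\mapsto X_i^\pm(q^{s_i}u)/\kappa_i^\pm,\qquad
\phi_i^\pm(u)\mapsto h^\pm_{b_i}(q^{s_i}u)\,h^\pm_{a_i}(q^{s_i}u)^{-1},\qquad \phi_0^\pm(u)\mapsto h_1^\pm(u).
\end{equation}

Finally, define a set $\Omega\subset\Fc$. It is empty in types $A$ and $D$. In type $C$ it consists of
\begin{gather}
\la\cdot(w_1w_0-q^2w_0w_1),\qquad w_r=\ad_nx_{n-1,r},\label{O1}\\
[\ad_{n-1}x_{n-2,r},\ \ad_{n-1}^{\,2}x_{n,s}]\qquad(n\geqslant3),\label{O2}
\end{gather}
where $r,s\in\ZZ$ and $\la$ is a symmetric Laurent polynomial in the two variables of color $n-1$. In type $B$ it consists of
\begin{equation}\label{O3}
q\,S_r(\ad_nw,w)+S_r(w,\ad_nw),\qquad w=\ad_nx_{n-1,0},\quad r\in\ZZ,
\end{equation}
where $S_r(a,b)=ab\,x_{n-2,r}-[2]_q\,a\,x_{n-2,r}\,b+x_{n-2,r}\,ab$.

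\begin{mthm}
Let $\kk$ be any commutative $\Ac$-algebra.

{\rm(i)} Formulas \eqref{Phi} define an isomorphism $\Ue_\kk\to U(R)_\kk$ if and only if the following element $d_\g$ is invertible in $\kk$:
\[
\begin{array}{c|c|c|c|c|c}
\g&A_1,\ A_2&A_n\ (n\geqslant3),\ D_n&B_n&C_2&C_n\ (n\geqslant3)\\ \hline
d_\g&1&[2]_q&[3]_{q^{1/2}}[4]_{q^{1/2}}&[4]_q&[3]_q[4]_q
\end{array}
\]

{\rm(ii)} Suppose that $[2]_q$ is invertible in $\kk$, as it always is in type $C$. Then \eqref{Phi} defines a surjective homomorphism, whose kernel is generated by the images of $\Omega$ under the two substitutions $x_{i,r}\mapsto x^\pm_{i,\pm r}$. Moreover, $U(R)_\kk$ is a projective $\kk$-module.
\end{mthm}

Thus in type $C$ we obtain a Drinfeld-type presentation of the $R$-matrix algebra over every field in which $q^4\ne1$. The normalized algebra in the Main Theorem of \cite{JLM1} is treated in Corollary~\ref{cor:norm}. In particular, that theorem holds at all complex roots of unity of odd order greater than $3$. We do not give a corrected presentation for $q^2=-1$ in types $A_n$ $(n\geqslant 3)$, $B$ and $D$.

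The proof has two parts. In Section~\ref{sec:dr} we compute the torsion of $\Fc/\Id$. We reflect a relation of minimal degree, as in the proofs of the theorems of Serre and Gabber--Kac \cite{GK}, using a loop version of Lusztig's decomposition along a simple root \cite[Ch.~38]{Lu}. Extra relations in the degrees of \eqref{O2} and \eqref{O3} are known in finite type from Angiono's work on Nichols algebras \cite{A}, whereas \eqref{O1} involves nonzero modes in an essential way. In Sections~\ref{sec:R} and \ref{sec:gauss} we verify all the relations in $U(R)$ without dividing by any $q$-number other than $[2]_q$. Here we adapt the reduction of rank by quantum minors from \cite{JLM1}, and Levendorskii's idea \cite{Le} of propagating relations by Cartan generators. The generic isomorphism theorems are used as input, to identify coefficients and to prove injectivity.

\section{Quantum affine algebras}\label{sec:dr}

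\subsection{Generic parameter}

We use three known facts over $\FF$ and its extensions. In an \emph{ordered monomial} in the coefficients of the series $\phi^\pm_i(u)$, the constant terms occur through an integer power of $\phi_i^+(0)$.

\begin{itemize}
\item[(G1)] Multiplication gives $U_q(\wh\g)\cong U^-\ot U^0\ot U^+$. Here $U^\pm\cong\FF\ot\Fc/\Id$, and the ordered monomials form a basis of $U^0$ over $\FF[q^{\pm c/2}]$. The elements $x^\pm_{i,0}$ generate the two halves of $U_q(\g)$. See \cite{B,D2,H}.

\item[(G2)] The $R$-matrix algebra $U_q^R$ of \cite{DF,JLM1,JLM2} is a quotient of $U(R)$ for a particular series $\theta=\theta^\circ$, and the first two formulas in \eqref{Phi} define an injective homomorphism $U_q(\wh\g)\to U^R_q$. For type $A$ see also \cite{FM}. We use the triangularity convention as corrected in \cite{JLM1}. In type $B$ we have rescaled $x_n^\pm(u)$ by mutually inverse constants.

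\item[(G3)] The quantum loop algebra of $\mathfrak{sl}_2$ is generated by $K^{\pm1}$, $e=x^+_0$, $e'=x^+_{-1}$, $f=x^-_0$, $f'=x_1^-$. It is a Hopf algebra with $\Delta K=K\ot K$ and
\begin{alignat*}{2}
\Delta e&=e\ot1+K\ot e,&\qquad \Delta f&=f\ot K^{-1}+1\ot f,\\
\Delta e'&=e'\ot1+K^{-1}\ot e',&\qquad \Delta f'&=f'\ot K+1\ot f'.
\end{alignat*}
For its Heisenberg generators $\mathsf a_r$, the difference $\Delta\mathsf a_r-\mathsf a_r\ot1-1\ot\mathsf a_r$ is a sum of tensors whose first factors have negative weight \cite{D1}.
\end{itemize}

Let $I=\Fc\cap\FF\Id$. This graded $\La$-stable ideal consists of all relations over $\Ac$ which hold in $U^\pm$.

\subsection{Decomposition along a simple root}

Fix a color $j$. Write $t=q_j$, $[k]=[k]_t$ and $m_i=-A_{ji}$ for $i\ne j$. Note that $[m_i]!$ is invertible in $\Ac$. The \emph{weight} of a degree $\ga=\sum c_i\al_i$ is $\langle\ga\rangle=\sum c_iA_{ji}$, and its \emph{depth} is $\sum_{i\ne j}c_i$. A subscript $+$ on a graded algebra denotes its augmentation ideal.

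Let $\Dc$ be the $\Ac$-algebra generated by the letters $x_r=x_{j,r}$ with their quadratic relations. These relations express $x_rx_s$, for $r<s$, through $x_sx_r$ and products with both indices strictly between $r$ and $s$. So the words with weakly decreasing indices span $\Dc$. The familiar symmetrization map (see \cite{E})
\begin{equation}\label{Ups}
x_{r_1}\cdots x_{r_k}\mapsto\Upsilon_r=\sum_{\mathfrak S_k}z_1^{r_1}\cdots z_k^{r_k}\prod_{a<b}\frac{tz_a-t^{-1}z_b}{z_a-z_b}
\end{equation}
is $\La$-linear, annihilates the relations, and takes $x_0^k$ to $[k]!$. It takes the weakly decreasing words to nonzero multiples of distinct Hall--Littlewood Laurent polynomials \cite[Ch.~III]{M}. Hence these words form a basis of $\Dc$, and \eqref{Ups} is injective.

Let $U$ be the quotient of $U_q(\wh\g)$ by $q^{c/2}=1$, and write $x_{i,s}$ for $x^+_{i,s}\in U$. The Hopf algebra $U_j$ of (G3), with parameter $t$, maps to $U$ by the generators of color $j$. It acts on $U$ by the adjoint action, with $e$ acting as $\ad_j$. For $i\neq j$ the element $x_{i,s}$ has weight $-m_i$ and is annihilated by $f$, $f'$ and $e^{m_i+1}$. One of the quadratic relations reads
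\begin{equation}\label{ee}
e'\cdot x_{i,s}=t^{m_i}\,e\cdot x_{i,s-1}.
\end{equation}
Put $v_{i,k,s}=e^{(k)}\cdot x_{i,s}$, where $e^{(k)}=e^k/[k]!$. Since $ee'=t^2e'e$, we get
\begin{equation}\label{act}
e\cdot v_{i,k,s}=[k+1]\,v_{i,k+1,s},\qquad e'\cdot v_{i,k,s}=t^{m_i-2k}[k+1]\,v_{i,k+1,s-1}.
\end{equation}
Both $(e,f,K)$ and $(e',f',K)$ satisfy the relations of $U_t(\mathfrak{sl}_2)$. Therefore the $v_{i,k,s}$ with $i\ne j$ and $0\leqslant k\leqslant m_i$ form a basis of a $U_j$-submodule of $U$. Let $V$ be their $\Ac$-span, $T$ the tensor algebra of $V$, and $J$ the kernel of $T\to U$.

The map $\FF T\to U$ is a homomorphism of $U_j$-module algebras, and $J=T\cap\FF J$. Hence $T$, $J$ and $VJ+JV$ are stable under all divided powers $e^{(k)}$ and $f^{(k)}$. On their subquotients, Lusztig's symmetry \cite[\S5.2]{Lu} identifies the components of degrees $\ga$ and $\ga-\langle\ga\rangle\al_j$.

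Let $\wh I\subset\Id$ be the ideal generated by the quadratic relations involving the color $j$ and by the elements $\ad_j^{\,m_i+1}x_{i,s}$. Put $\wh\Fc=\Fc/\wh I$. We map $T$ to $\Fc$ by $v_{i,k,s}\mapsto\ad_j^{\,k}x_{i,s}/[k]!$.

\begin{prop}\label{prop:dec}
Multiplication $T\ot\Dc\to\wh\Fc$ is bijective, and $I/\wh I=J\Dc$. The action of $\Dc$ on $T=\wh\Fc/\wh\Fc\Dc_+$ is the restriction of the action of $U_j$. In degrees of depth at most $1$ we have $\wh I=\Id=I$.
\end{prop}

\begin{proof}
Suppose that vectors $w_s$ in a $\Dc$-module satisfy $x_{r+1}w_s=\nu\,x_rw_{s+1}$ for all $r,s$, where $\nu$ is a unit. Put $w_s'=x_0w_s$. Then $x_rw_s=\nu^rw'_{r+s}$, and the relation $x_{r+1}x_r=t^2x_rx_{r+1}$ shows that the $w_s'$ have the same property with $t^2\nu$ in place of $\nu$. This applies to $w_s=x_{i,s}$ in $\wh\Fc/\wh\Fc\Dc_+$, with $\nu=t^{-m_i}$. In that module we therefore have
\begin{equation}\label{string}
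x_{r_k}\cdots x_{r_1}x_{i,s}=\prod_{a=1}^kt^{(2a-2-m_i)r_a}\cdot\ad_j^{\,k}x_{i,\,s+r_1+\dots+r_k}.
\end{equation}
By induction on the degree, $\Dc V\subset V\Dc$ in $\wh\Fc$. So $T\Dc=\wh\Fc$.

Now map $\Fc$ to the smash product $\FF T\rtimes U_j$ by $x_{j,r}\mapsto x^+_r$ and $x_{i,s}\mapsto v_{i,0,s}$. By (G3), the commutator $[\mathsf a_r,v_{i,0,s}]$ equals $\mathsf a_r\cdot v_{i,0,s}$, both there and in $U$. So it is a multiple of $v_{i,0,r+s}$, with a coefficient independent of $s$. On the image of $\Fc$, commutation with $\mathsf a_r$ is thus multiplication by a combination of the $r$-th power sums of the various colors, in which the color $j$ has a nonzero coefficient. This gives the following rule.

\smallskip
$(*)$ If a homogeneous submodule of $\Fc$ vanishes in a quotient of $\FF T\rtimes U_j$ and is stable under symmetric Laurent polynomials in the colors $i\ne j$, then all its $\La$-multiples vanish there.
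\smallskip

By \eqref{ee} and $(*)$, the ideal $\wh I$ vanishes in $\FF T\rtimes U_j$. The composition $T\ot\Dc\to\wh\Fc\to\FF T\rtimes U_j$ is injective. This proves the bijectivity and the claim about the action.

Next we show that $\Id$ vanishes in $(\FF T/\FF J)\rtimes U_j$. Relations without the color $j$ lie in $J$. The $\La$-multiples of $\ad_j^{\,m_i+1}x_{i,0}$ vanish by $(*)$. Finally, take $\la\cdot\ad_i^{\,p}x_{j,0}$, where $p=1-A_{ij}$ and $\la$ involves only the color $i$. Move $x_{j,0}$ to the right by $x_{j,0}x_{i,s}=v_{i,1,s}+q_i^{1-p}x_{i,s}x_{j,0}$. The terms ending in $x_{j,0}$ cancel, since $\sum_l(-1)^l{p\brack l}_{q_i}q_i^{(1-p)l}=0$. So this element lies in $T$, hence in $J$, and $(*)$ applies once more.

It follows that $I/\wh I\subset\wh\Fc\cap JU_j=J\Dc$. The opposite inclusion is clear. The last claim holds because $J=0$ in depth at most $1$.
\end{proof}

\begin{cor}\label{cor:proj}
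The $\Ac$-module $\Fc/I$ is projective.
\end{cor}

\begin{proof}
Use induction on the height of a degree $\ga\ne0$, and choose $j$ with $\langle\ga\rangle>0$. We have $\Fc/I=(T/J)\ot\Dc$ with $\Dc$ free. The components of $T/J$ of smaller height are direct summands of those of $\Fc/I$, so they are projective. By Lusztig's symmetry, $(T/J)_\ga$ is zero or isomorphic to one of them.
\end{proof}

Let $\si$ be a degree not involving $\al_j$, and let $m=-\langle\si\rangle$. Then $T_\si=\Fc_\si$ and $J_\si=I_\si$. The operators $e^{(m)}$ and $f^{(m)}$ are inverse bijections between $T_\si$ and $T_{\si+m\al_j}$. They commute with symmetric Laurent polynomials in the colors $i\ne j$. Let $\zeta=(\zeta_1,\dots,\zeta_m)$ be the list of all monomials $t^{2a-2-m_i}z$, where $z$ runs over the variables of $\Fc_\si$, $i$ is the color of $z$, and $1\leqslant a\leqslant m_i$.

\begin{lem}\label{lem:top}
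For $v\in T_\si$ we have $x_{r_1}\cdots x_{r_m}\cdot v=\Upsilon_r(\zeta)\,e^{(m)}\cdot v$.
\end{lem}

\begin{proof}
The ideal $\wh I$ is $\La$-stable, being generated by the components of $I$ of depth at most $1$. So $\La$ acts on $T=\wh\Fc/\wh\Fc\Dc_+$. A power sum in the color $j$ acts on $\wh\Fc$ as a derivation. By \eqref{string}, it acts on $v_{i,m_i,s}$, modulo $V\Dc_+$, by evaluation at the monomials $t^{2a-2-m_i}z$. Products of the $v_{i,m_i,s}$ are annihilated by $\Dc_+$ in $T$, and they span $T_{\si+m\al_j}$. Hence the power sums, and with them all symmetric Laurent polynomials in the color $j$, act on this component by evaluation at $\zeta$. Finally, $[m]!\,x_{r_1}\cdots x_{r_m}=\Upsilon_r\cdot x_0^m$ in $\Dc$, by the injectivity of \eqref{Ups}.
\end{proof}

\subsection{A complete set of relations}

Put $\Bc=\Ac$ in types $A_1$, $A_2$, and $\Bc=\Ac[\,[2]_q^{-1}]$ otherwise. In this subsection we extend scalars to $\Bc$. Set
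\[
\Rc=I/(\Fc_+I+I\Fc_+),\qquad M=J/(VJ+JV).
\]
A set of homogeneous elements generates $I$ if and only if it spans $\Rc$. Unlike $M$, the module $\Rc$ does not depend on $j$.

\begin{lem}\label{lem:key}
Suppose that $\ga$ has depth at least $2$, that $\langle\ga\rangle>0$ and that $\Rc_\ga\ne0$. Let $k$ be maximal with $\Rc_{\ga-k\al_j}\ne0$, and put $\si=\ga-k\al_j$. Then $M_\si=\Rc_\si$, the component $M_{\si+l\al_j}$ vanishes unless $0\leqslant l\leqslant-\langle\si\rangle$, and
\[
\Rc_\ga=(M/\Dc_+M)_\ga,\qquad M_\ga=\sum_{l=1}^ke^{(l)}M_{\ga-l\al_j}.
\]
In particular, $k\leqslant-\langle\si\rangle$ and $[k]!$ is not invertible in $\Bc$.
\end{lem}

\begin{proof}
In depth at least $2$ we have $\wh I\subset\Fc_+I+I\Fc_+$, so $\Rc$ can be computed from the ideal $J\Dc$ of $\wh\Fc$. Modulo $J\Dc_+$, its products with $\wh\Fc_+$ on the right and on the left become $JV$ and $\Dc_+\cdot J+VJ$. Thus $\Rc=M/\Dc_+M$ in these degrees. Consequently $\si$ is also the lowest degree in $\ga+\ZZ\al_j$ in which $M\ne0$. The bound on $l$ follows from Lusztig's symmetry.

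Let $v\in M_\ga$ and $w=\langle\ga\rangle$. For large $a$,
\[
0=f^{(a)}e^{(a)}v=\sum_{l=0}^a{-w\brack a-l}_te^{(l)}f^{(l)}v .
\]
The coefficient of $v$ is $\pm{a+w-1\brack w-1}_t$. By the $q$-Pascal rule and induction on $w$, these coefficients for all large $a$ generate the unit ideal. So $v\in\sum_{l\geqslant1}e^{(l)}M$. If $[k]!$ were invertible, we would get $M_\ga\subset eM$ and $\Rc_\ga=0$.
\end{proof}

\begin{thm}\label{thm:rel}
Over $\Bc$, the ideal $I$ is generated by the quadratic relations, the elements $\ad_i^{\,1-A_{ij}}x_{j,s}$ and the set $\Omega$. Moreover, $d_\g\Omega\subset\Id$.
\end{thm}

\begin{proof}
Let $\Sigma$ be the set of degrees of the listed elements. A quadratic or Serre degree has depth at most $1$ for some $j$. In all degrees of depth at most $1$, Proposition~\ref{prop:dec} shows that the listed elements span $\Rc$.

Let $\ga\notin\Sigma$ be of minimal height with $\Rc_\ga\ne0$. There is a color $j$ with $(\ga,\al_j)>0$. Lemma~\ref{lem:key} applies to \emph{every} such $j$, with $\si\in\Sigma$. Now $[2]_{q_j}$ is invertible in $\Bc$, except in types $A_1$, $A_2$ and for $j=n$ in type $C$. So we need $-\langle\si\rangle\geqslant3$, or $-\langle\si\rangle\geqslant2$ in these exceptions. Writing $(a,b,c)$ for $a\al_{n-2}+b\al_{n-1}+c\al_n$, we find by inspection of $\Sigma$ only the following possibilities for $\si+k\al_j$:
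\[
\begin{array}{c|c|l|l}
\text{type}&j&\si&\si+k\al_j\\ \hline
A_2&1,\ 2&2\al_{3-j}&2\al_1+2\al_2\\
B&n&(0,2,0)&(0,2,3),\ (0,2,4)\\
B&n&(1,2,0)&(1,2,3),\ (1,2,4)\\
C&n&(0,2,0)&(0,2,2)\\
C&n&(1,2,0)&(1,2,2)\\
C&n-1&(1,0,1)&(1,3,1)\\
C&n-1&(0,0,2)&(0,3,2),\ (0,4,2)\\
C&n-2&(0,3,1)&(3,3,1)
\end{array}
\]
The degrees $(0,2,2)$, $(1,3,1)$, $(1,2,3)$ are those of \eqref{O1}, \eqref{O2}, \eqref{O3}, and so lie in $\Sigma$. We exclude the others.

The degrees $(0,2,3)$ and $(3,3,1)$ also pair positively with $\al_{n-1}$, and $(0,3,2)$ pairs positively with $\al_n$. They do not occur in the table for these colors.

For $(0,2,4)$ and $(1,2,4)$ we have $eM_\ga=0$. So $efv=[4]_{q^{1/2}}v$ on $M_\ga$, and this scalar is invertible.

For $(1,2,2)$, Lemma~\ref{lem:top} gives $ee'=t^2(z_1^{-1}+z_2^{-1})\,e^{(2)}$ on $T_\si$, where $z_1,z_2$ have color $n-1$. Consider the map
\begin{equation}\label{wheel}
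\Fc_{(1,2,0)}\to\Bc[z^{\pm1}]
\end{equation}
which keeps the words with color sequence $(n-1,n-1,n-2)$ and evaluates them at $(qz,q^{-1}z,z)$. It annihilates the ideal generated by the quadratic relations and takes $\ad^{\,2}_{n-1}x_{n-2,s}$ to $z^s$. So it identifies $M_\si=\Rc_\si$ with $\Bc[z^{\pm1}]$, on which $z_1^{-1}+z_2^{-1}$ acts as the unit $[2]_qz^{-1}$. Hence $M_\ga=e^{(2)}M_\si=ee'M_\si$.

In type $A_2$, and for $(0,4,2)$, we have $\ga=2\al_i+2m\al_j$, where $m=m_i$, $A_{ij}=-1$ and $q_i=t^m$. Write $v_{k,s}=v_{i,k,s}$. The Serre element $\ad_i^{\,2}x_{j,0}$ equals $v_{1,0}v_{0,0}-t^mv_{0,0}v_{1,0}$. It is the lowest vector of a simple $U_t(\mathfrak{sl}_2)$-module with highest vector $v=v_{m,0}v_{m-1,0}-t^mv_{m-1,0}v_{m,0}$. Hence $v\in J$. By \eqref{act},
\[
e'\cdot v=t^{2-2m}[m]\,(v_{m,0}v_{m,-1}-q_i^2v_{m,-1}v_{m,0}).
\]
The multiples of this element by symmetric Laurent polynomials in the color $i$ exhaust $e^{(2m)}J_\si=J_\ga$. So $J_\ga\subset e'J$.

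Thus $\Rc$ is supported on $\Sigma$. In the three degrees of $\Omega$, the factorials $[l]!$ with $l<k$ are invertible, so $\Rc_\ga$ is spanned by $e^{(k)}\Rc_\si$. Up to units, the elements \eqref{O1}--\eqref{O3} are exactly the $e^{(k)}\cdot S$ for quadratic or Serre relations $S$ spanning $\Rc_\si$. This follows from $\Delta e^{(k)}=\sum_{a+b=k}t^{ab}e^{(a)}K^b\ot e^{(b)}$. Since $[k]!\,e^{(k)}\cdot S\equiv\ad_j^{\,k}S$ modulo $\wh I$, the last claim follows too.
\end{proof}

\subsection{Exceptional values of the parameter}

We return to the ring $\Ac$.

\begin{prop}\label{prop:bad}
Let $\kk$ be a field. In each case below, let $\si=\deg S$ and $m=-\langle\si\rangle$. Then the element $e^{(m)}\cdot S$ of $I$ is nonzero in $\kk\ot\Fc/\Id$.
\[
\begin{array}{c|l|l|c|l}
&\text{type}&\text{in }\kk&j&S\\ \hline
{\rm(a)}&A_n\ (n\geqslant3),\ B,\ D&q^2=-1&2&[x_{1,0},x_{3,0}]\\
{\rm(b)}&C&q^4=-1&n&x_{n-1,1}x_{n-1,0}-q^2x_{n-1,0}x_{n-1,1}\\
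{\rm(c)}&C_n\ (n\geqslant3)&q^6=1&n-1&[x_{n-2,0},x_{n,0}]\\
{\rm(d)}&B&q^3=1&n&\ad_{n-1}^{\,2}x_{n-2,0}
\end{array}
\]
\end{prop}

\begin{proof}
Define $\chi:T_\si\to\kk$ by keeping the words with color sequence $(1,3)$, $(n-1,n-1)$, $(n-2,n)$, $(n-1,n-1,n-2)$ and evaluating them at $(1,-1)$, $(1,-1)$, $(q^3,1)$, $(q,q^{-1},1)$, respectively. Then $\chi(S)\ne0$. Also $\chi$ annihilates $(VJ+JV)_\si$. Indeed, this module is zero in the first three cases, and in the last we argue as for \eqref{wheel}.

In each case $t^2$ has order $2$ or $3$ in $\kk^\times$, and the value of $\zeta$ at the chosen point contains a full coset of the group generated by $t^2$. Every $\Upsilon_r$ vanishes at such a point. To see this, take the remaining coordinates to be generic. In any ordering, the earliest member $z$ of the coset precedes $t^2z$, so every summand in \eqref{Ups} has a zero factor.

No generator of $\Id$ has degree $\si+k\al_j$ with $k>0$. Hence the image of $\Id$ in the component $T_{\si+m\al_j}$ of $\wh\Fc/\wh\Fc\Dc_+$ lies in $\Dc\cdot J_\si+VJ+JV$. By Lemma~\ref{lem:top}, the functional $\chi\circ f^{(m)}$ annihilates this image. Its value at $e^{(m)}\cdot S$ is $\chi(S)$.
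\end{proof}

\subsection{Triangular decomposition}

Let $\overline U_\kk$ be defined as $\Ue_\kk$, with $I$ in place of $\Id$. Let $U^0_\kk$ be the free $Z$-module on the ordered monomials in the coefficients of $\phi^\pm_0(u),\dots,\phi^\pm_n(u)$.

\begin{prop}\label{prop:tri}
Multiplication gives isomorphisms
\[
\Ue_\kk\cong(\Fc/\Id)\ot_\Ac U^0_\kk\ot_\Ac(\Fc/\Id),\qquad \overline U_\kk\cong(\Fc/I)\ot_\Ac U^0_\kk\ot_\Ac(\Fc/I).
\]
\end{prop}

\begin{proof}
If the relations among root currents of the same sign are omitted, the algebra is $\Fc\ot U^0_\kk\ot\Fc$ by the diamond lemma. The only overlap needing attention is $x^+\phi\,x^-$. It is resolved because the product of the two factors from \eqref{px} becomes the factor from \eqref{pp} on the supports of the $\delta$-functions in \eqref{xx}.

Both ideals are $\La$-stable, hence stable under conjugation by the $\phi^\pm_i(u)$. Take $S\in I_\si$, written in generators of one sign. Its commutator with a root generator of the other sign is a combination of the ordered monomials and powers of $q^{c/2}$. By (G1), the coefficients lie in components $I_\ga$ with $\ga<\si$. If $\si$ is a quadratic or Serre degree, then $I_\ga=\Id_\ga$ by Proposition~\ref{prop:dec}. So $I'\ot U^0_\kk\ot\Fc+\Fc\ot U_\kk^0\ot I'$ maps onto a two-sided ideal for both $I'=I$ and $I'=\Id$.
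\end{proof}

\section{$R$-matrix presentations}\label{sec:R}

By an \emph{$R$-pair} we mean matrices $L^\pm(u)$ over a $Z$-algebra which satisfy the defining relations of $U(R)$ for some $\theta$. All sizes $N\geqslant2$ are allowed. For $N=2$ the symplectic $R$-matrix is that of type $A$ with parameter $q^2$, and we treat it as such. For any two signs, the matrices $L=L^\ve(u)$ and $\wt L=L^{\ve'}(v)$ satisfy
\begin{equation}\label{gen}
R(x)L_1\wt L_2=\vartheta\,\wt L_2L_1R(y),\qquad x=q^{(\ve-\ve')c/2}u/v,\quad y=q^{(\ve'-\ve)c/2}u/v,
\end{equation}
where $\vartheta$ is $1$, $\theta(u/v)$ or $\theta(v/u)^{-1}$. Factors $u-\nu v$, with $\nu$ a unit of $Z$, are not zero divisors on the series in question, so we may cancel them freely.

\subsection{The first row and column}

Let $\Mc=\{2,\dots,N\}$ in type $A$ and $\Mc=\{2,\dots,N-1\}$ otherwise. Put
\[
\beta(x)=\frac{x-1}{qx-q^{-1}},\qquad\mu(x)=\frac{\kappa}{qx-q^{-1}}.
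\]
The matrix $R(x)$ has the block $1$ on $|11\rangle$ and, for $b\in\Mc$, the block
\begin{equation}\label{block}
|1b\rangle\mapsto\beta(x)|1b\rangle+\mu(x)|b1\rangle,\qquad|b1\rangle\mapsto\beta(x)|b1\rangle+x\mu(x)|1b\rangle.
\end{equation}
Write $h=\ell_{11}$. Let $L'$ be the matrix with entries $\ell'_{bc}=\ell_{bc}-\ell_{b1}h^{-1}\ell_{1c}$, where $b,c\in\Mc$. Its Gauss factors are the corresponding submatrices of $F$, $H$, $E$.

\begin{lem}\label{lem:first}
We have $h\wt h=\vartheta\,\wt hh$ and $\beta(x)\,h\wt L'=\vartheta\beta(y)\,\wt L'h$. If $a_j=1$, then
\begin{equation}\label{hX}
h^\ve(u)X_j^\pm(v)=\beta(q^{\mp\ve c/2}u/v)^{\pm1}X^\pm_j(v)\,h^\ve(u).
\end{equation}
\end{lem}

\begin{proof}
The entry $\langle11|\cdot|11\rangle$ of \eqref{gen} is the first relation. With its help, the entries $\langle11|\cdot|1c\rangle$ and $\langle1b|\cdot|11\rangle$ become
\begin{equation}\label{hef}
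h\,\wt e_{1c}=\beta(y)\,\wt e_{1c}\,h+\mu(y)\,\ell_{1c},\qquad \wt f_{b1}\,h=\beta(x)\,h\,\wt f_{b1}+x\mu(x)\,\ell_{b1}.
\end{equation}
Expand in $u^\ve$ and form the differences defining $X_j^\pm(v)$. The arguments of $\beta$ and $\mu$ agree for the two values of $\ve'$, so the last terms cancel and we get \eqref{hX}. The entry $\langle1b|\cdot|1c\rangle$ is
\[
\beta(x)\,h\,\wt\ell_{bc}+x\mu(x)\,\ell_{b1}\wt\ell_{1c}=\vartheta\big(\beta(y)\,\wt\ell_{bc}\,h+\mu(y)\,\wt\ell_{b1}\ell_{1c}\big).
\]
Subtract the entry $\langle1b|\cdot|11\rangle$ multiplied on the right by $\wt e_{1c}$, and use \eqref{hef}. This gives the relation for $\wt L'$.
\end{proof}

\subsection{Homomorphism theorem}

For generic $q$ the next theorem is due to Jing, Liu and Molev \cite{JLM1,JLM2}. We arrange their argument so that it does not divide by $q^{-2}-\xi$.

\begin{thm}\label{thm:red}
If $|\Mc|\geqslant2$, then the matrices $L'^{\pm}(u)$ form an $R$-pair for the $R$-matrix $R'$ of the same series and of size $|\Mc|$.
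\end{thm}

\begin{proof}
Put $\omega_b=\langle1b|-q^{-1}\langle b1|$, and let $W$ be the span of $|11\rangle$ and the vectors $|1c\rangle+q|c1\rangle$, where $b,c\in\Mc$. Multiply \eqref{block} by $qx-q^{-1}$ and set $x=q^{-2}$. The resulting operator annihilates $W$, and its row $\langle1b|$ is a unit multiple of $\omega_b$. So \eqref{RLL} gives
\begin{equation}\label{kill}
\omega_b\,L_1(u)L_2(q^2u)\,W=0.
\end{equation}
Taking $|11\rangle\in W$, we obtain
\begin{equation}\label{minor}
h(u)^{-1}\ell_{b1}(u)=q\,f_{b1}(q^2u),\qquad \omega_b\,L_1(u)L_2(q^2u)\,|1c\rangle=h(u)\,\ell'_{bc}(q^2u).
\end{equation}

Let $\mathbf R(x)=R_{14}(q^{-2}x)R_{13}(x)R_{24}(x)R_{23}(q^2x)$, and let $\mathbf W$ be the sum of the subspaces of the fourth tensor power having $W$ in positions $1,2$ or in positions $3,4$. The specialization leading to \eqref{kill}, applied to the Yang--Baxter equation, shows that $(\omega_b\ot\omega_d)\mathbf R(x)\mathbf W=0$. Give $|a\rangle$ the degree $(\ep_1,\ep_a)$. This grading is preserved by $\mathbf R(x)$. Modulo $\mathbf W$, the component of degree $2$ has the basis $|1c1e\rangle$, which is dual to $\omega_c\ot\omega_e$. Thus $\mathbf R(x)$ induces an operator on this quotient. Applying \eqref{block} to the representative $-q|c11e\rangle$, we find that its matrix is
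\[
\beta(x)^2R(q^{-2}x)\big|_{\Mc\times\Mc}-x\mu(x)^2P=\rho(x)R'(x),\qquad\rho(x)=\frac{q^{-1}x-q}{qx-q^{-1}}.
\]
The equality follows by comparing the coefficients of $\mathsf R$, $P$ and $Q$ in \eqref{R}.

By \eqref{gen}, the products
\[
\mathbf R(x)L_1(u)L_2(q^2u)\wt L_3(v)\wt L_4(q^2v)\quad\text{and}\quad
\wt L_3(v)\wt L_4(q^2v)L_1(u)L_2(q^2u)\mathbf R(y)
\]
agree up to a scalar factor. Take their entries between $\omega_b\ot\omega_d$ and $|1c1e\rangle$. By \eqref{kill} and \eqref{minor}, this gives a relation of the form \eqref{gen} for $R'$ and the matrices $h(u)L'(q^2u)$. Lemma~\ref{lem:first} lets us cancel the factors $h$. All scalar factors that arise are $1$ for equal signs, and are series in $u/v$ with constant term $1$ for the signs $(+,-)$.
\end{proof}

By iteration we get $R$-pairs $L^{[k]}$ for $k=1,\dots,n$, where the indices of $L^{[k]}$ start at $k$.

\subsection{Zero modes}

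Let $t_a=\ell^+_{aa}(0)$ and $\sff_{ba}=f^+_{ba}(0)$. From \eqref{R} we have $R(0)=\sum_{b\geqslant a}e_{ba}\ot r_{ba}$, where
\[
r_{aa}=q\operatorname{diag}\big[q^{-(\ep_a,\ep_c)}\big]_c,\qquad
r_{ba}=q\kappa\,(-e_{ab}+q^{\bar a-\bar b}\varsigma_a\varsigma_b\,e_{b'a'})\quad(b>a),
\]
and the last term is absent in type $A$. For $L=L^\pm(v)$, relations \eqref{RLL} give $R(0)L^+_1(0)L_2=L_2L^+_1(0)R(0)$. The diagonal entries in the first tensor factor say that
\begin{equation}\label{wt}
t_a\,\ell_{cd}\,t_a^{-1}=q^{(\ep_a,\ep_c-\ep_d)}\ell_{cd}.
\end{equation}
Fix $j$ and put $(a,b)=(a_j,b_j)$ and $y_j=\sff_{ba}$. By \eqref{wt}, the entry $(b,a)$ in the first tensor factor is
\begin{equation}\label{Z}
(\sK y_j+p)\,L=L\,(y_j+t_bt_a^{-1}p),\qquad \sK=\operatorname{diag}\big[q^{(\al_j,\ep_c)}\big]_c,\quad p=r_{ba}r_{aa}^{-1}.
\end{equation}
For $j=n$ in type $D$ this uses $r_{n+1,n}=0$ and requires $\sff_{n+1,n}=0$, which will follow from Lemma~\ref{lem:sym}. The entry $p_{cd}$ is a unit of $\Ac$ if $\ep_c-\ep_d=\al_j$, and is zero otherwise. For $i<n$ and $j\geqslant i$, column $i$ of $p$ vanishes. So the constant term of \eqref{Z} for $L^+$ gives
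\begin{equation}\label{col}
\sK_c\,y_j\,\sff_{ci}-q^{-(\ep_i,\al_j)}\,\sff_{ci}\,y_j=-\sum_dp_{cd}\,\sff_{di},
\end{equation}
with at most one term on the right. For a polynomial $S$ in the letters $x_{j,0}$, write $S(y)$ for its value at the $y_j$.

\begin{lem}\label{lem:lin}
Let $S\in I$ be a homogeneous polynomial in $x_{i,0},x_{i+1,0},x_{i+2,0}$ which is linear in $x_{i,0}$. In type $D$ assume that $i+2<n$. Then there are homogeneous polynomials $S_d\in I$ in $x_{i+1,0},x_{i+2,0}$, of degrees less than $\deg S$, such that $S(y)=\sum_d\sff_{di}\,S_d(y)$ for every $R$-pair.
\end{lem}

\begin{proof}
Write $y_i=\sff_{i+1,i}$ and move $y_{i+1},y_{i+2}$ to the right by \eqref{col}. This gives such an expansion with polynomials $S_d$ over $\Ac$ that do not depend on the pair. Now take the pair in $U^R_q$, where $S(y)=0$. By \eqref{col}, the $\sff_{di}$ which occur are proportional to iterated $q$-commutators whose limits at $q=1$ are root vectors for distinct roots involving $\al_i$. By the Poincar\'e--Birkhoff--Witt theorem, they are right linearly independent over the subalgebra generated by $y_{i+1},y_{i+2}$. Hence $S_d\in I$.
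\end{proof}

\section{Gauss decomposition}\label{sec:gauss}

In this section $\kk=\Bc[\theta_1,\theta_2,\dots]$, where the $\theta_k$ are indeterminates and $\theta(u)=1+\sum\theta_ku^k$. We write $x^\pm_{i,r}$ and $\phi^\pm_i(u)$ also for the elements and series of $U(R)_\kk$ given by \eqref{Phi}.

\subsection{Symmetries of the Gaussian generators}

Replacing $q$ by $q^{-1}$ and transposing takes $R(u)$ to $R(u^{-1})$. Hence $U(R)_\kk$ has a ring anti-automorphism $\tau$ which inverts the $q_i$ and $q^{c/2}$, fixes the $\theta_k$, and takes $\ell_{ab}^\pm(u)$ to $\ell^\mp_{ba}(u^{-1})$. It takes $\phi_i^\pm(u)$ to $\phi_i^\mp(u^{-1})$, and $x^-_i(u)$ to a unit multiple of $x_i^+(u^{-1})$.

\begin{lem}\label{lem:sym}
Let $G$ be the coefficient of $u^{-1}$ in $F^-(u)$.

{\rm(i)} In type $D$ we have $f^\pm_{n+1,n}(u)=e^\pm_{n,n+1}(u)=0$.

{\rm(ii)} In types $B$, $C$, $D$, for $k<b<k'$, the entry $(k',b)$ of $F^\pm(u)^{-1}$ equals $\nu f^\pm_{b'k}(\nu'u)$ for some units $\nu,\nu'$ of $\Ac$.

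{\rm(iii)} In types $B$ and $D$ we have $G_{k'k}=0$ for $k\leqslant n$.
\end{lem}

\begin{proof}
(i) The $R$-matrix of $L^{[n]}$ is $\operatorname{diag}[1,\rho(x),\rho(x),1]$. Numbering its indices $1,2$, we get
\[
(qu-q^{-1}v)\,\ell_{11}(u)\ell_{12}(v)=(q^{-1}u-qv)\,\ell_{12}(v)\ell_{11}(u).
\]
At $u=q^2v$ this gives $(q^4-1)\ell_{12}(v)=0$. Apply $\tau$ for $\ell_{21}$.

(ii) Passing to $L^{[k]}$, we may take $k=1$. Multiply the first relation in \eqref{RLL} by $qu-q^{-1}v$ and apply it to $|1c\rangle$ with $c\ne N$. The terms with $P$ combine into $\kappa vP\big(L_1(u)L_2(v)-L_1(v)L_2(u)\big)$, so the whole relation is divisible by $u-v$. Since $Q|1c\rangle=0$, it then shows that $QL_1(u)L_2(v)|1c\rangle$ is divisible by $u-\xi v$. Therefore
\begin{equation}\label{Qrel}
\sum_b\eta_b\,\ell_{bc}(u)=0\quad\text{for }c\ne N,\qquad\text{where}\quad\eta_b=q^{-\bar b}\varsigma_b\,\ell_{b'1}(\xi u).
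\end{equation}
Hence the last row of $F(u)^{-1}$ is $(\eta_N^{-1}\eta_b)_b$. Now use the first formula in \eqref{minor}.

(iii) By (i) we may assume that $L^{[k]}$ has size at least $3$, and again take $k=1$. Consider the coefficient of $u^{-1}$ in \eqref{Qrel} for $L^-$ and $c=1$. Only $b=1$ and $b=N$ contribute. By \eqref{wt} we get $(q^{-\bar1}\xi^{-1}+q^{\bar1+2})\,G_{N1}=0$. The scalar is the unit $q^{\bar1}(1+q^2)$.
\end{proof}

Let $\KK$ be a field containing $\kk$ and the ground field of (G2). Let $\Hc$ be the $\KK[q^{\pm c/2}]$-algebra generated by the coefficients of series $\eta^\pm(u)$ subject to the same relations as $\phi_0^\pm(u)$, with $\theta/\theta^\circ$ in place of $\theta$. It has a basis of ordered monomials. We have a homomorphism
\[
\pi:U(R)_\kk\to\Hc\ot_{\KK[q^{\pm c/2}]}U^R_q,\qquad L^\pm(u)\mapsto\eta^\pm(u)\ot L^\pm(u).
\]
For $i\geqslant1$ it takes $x^\pm_i(u)$ and $\phi_i^\pm(u)$ to the corresponding series of $U_q(\wh\g)\subset U_q^R$. By (G1), $\pi$ is injective on the $Z$-span $\Xc_i^\pm$ of the $x^\pm_{i,r}$ and on the $Z$-span $\Xc_i^0$ of the coefficients of $\phi_i^+(u)$ and $\phi_i^-(u)$. So a relation of $U_q(\wh\g)$ holds in $U(R)_\kk$ as soon as both its sides are known to lie in one of these spans.

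\subsection{Relations involving the Cartan series}

Grade matrices by giving the matrix unit $e_{cd}$ the height of $\ep_c-\ep_d$. By Lemma~\ref{lem:sym}(i), we have $F=1+F_{-1}+F_{-2}+\cdots$ and $E=1+E_1+E_2+\cdots$. Rewrite \eqref{Z} as
\[
F^{-1}(\sK y_j+p)F\,H=H\,E(y_j+t_bt_a^{-1}p)E^{-1}.
\]
The left side has components only in degrees $\leqslant1$, and the right side only in degrees $\geqslant0$. Comparing components gives
\begin{align}
Hy_jH^{-1}&=\sK y_j+[p,F_{-1}],\label{Z1}\\
E_1y_j-y_jE_1&=H^{-1}pH-t_bt_a^{-1}p,\label{Z2}\\
(\sK y_j+p)F&=F\,(Hy_jH^{-1}+p).\label{Z3}
\end{align}

\begin{prop}\label{prop:cartan}
Relations \eqref{pp}, \eqref{px} and \eqref{xx} hold in $U(R)_\kk$.
\end{prop}

\begin{proof}
The relations involving $\phi_0^\pm$ follow from Lemma~\ref{lem:first}, since $g_{01}(u)=\beta(u/q)$. Apply that lemma to all pairs $L^{[k]}$. It shows that each $h^\ve_{a_j}(u)$ commutes with each $h^\pm_l(v)$, $l\leqslant n+1$, up to a scalar series, which is $1$ for equal signs. Let $\partial^\ve_j$ be the commutator with the coefficient of $u^\ve$ in $t_{a_j}^{-\ve}h^\ve_{a_j}(u)$. This derivation multiplies $h_l^\pm(v)$ by an element of $Zv^{-\ve}$, and so it commutes with conjugation by $h_l^\pm(v)$. By \eqref{hX}, it multiplies $x^-_j(v)$ by a unit times $v^{-\ve}$.

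The diagonal entries of $[p,F_{-1}]$ involve only $f_{b_ja_j}$ and, outside type $A$, $f_{a_j'b_j'}$. By Lemma~\ref{lem:sym}(i),(ii), their coefficients lie in $\Xc_j^-$. So, by \eqref{Z1}, conjugation by $h^\ve_l(u)$ takes $x^-_{j,0}$ into $\Xc_j^-[[u^\ve]]$. Applying $\partial_j^\pm$, we see that it preserves $\Xc_j^-[[u^\ve]]$. It acts there bijectively, since its constant term is a power of $q$. By $\tau$, the same holds for $\Xc_j^+$. The injectivity of $\pi$ on $\Xc_j^\pm$ now gives \eqref{px}.

The entry $(a_i,b_i)$ of \eqref{Z2} shows that $[x^+_{i,r},x^-_{j,0}]\in\delta_{ij}\Xc_i^0$ for all $r$. The derivations $\partial_j^\pm$ preserve $\Xc_i^+$ and $\Xc_i^0$. By induction on $|s|$, we get $[x^+_{i,r},x^-_{j,s}]\in\delta_{ij}\Xc_i^0$ for all $r,s$. This gives \eqref{xx}.

The nonconstant coefficients of $\phi_j^\pm$ are unit multiples of such commutators, and the constant ones commute with $\phi_i^\ve(u)$ by \eqref{wt}. So conjugation by $\phi^\ve_i(u)$ preserves $\Xc_j^0[[u^\ve]]$, and \eqref{pp} follows.
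\end{proof}

\subsection{Relations between the root generators}

\begin{thm}\label{thm:hom}
Formulas \eqref{Phi} define a surjective homomorphism $\overline U_\kk\to U(R)_\kk$.
\end{thm}

\begin{proof}
Let $\Kc$ be the kernel of the map $\Bc\ot\Fc\to U(R)_\kk$, $x_{i,r}\mapsto x^-_{i,-r}$. We show that $\Kc$ contains the generators of $I$ listed in Theorem~\ref{thm:rel}. The relations for the $x^+_{i,r}$ then follow by applying $\tau$, since $I$ is preserved by reversing words and inverting $q$.

\smallskip
\emph{Step 1: shifts.} By \eqref{px}, each $\Kc\cap\Fc_\ga$ is stable under multiplication by the coefficients of $\prod_zg_{ij}(uz)$, expanded in $u$ or in $u^{-1}$. Here $0\leqslant i\leqslant n$, the product is over all variables, and $j$ is the color of $z$. We draw two consequences.

\smallskip
(S1) It is stable under multiplication by $\sum z$ and $\sum z^{-1}$, taken over any one color.
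\smallskip

Indeed, the first coefficients are combinations of these sums, with the matrix $[q^{(\al_i,\al_j)}-q^{-(\al_i,\al_j)}]$. Outside type $D$, its rows $0,\dots,n-1$ form a triangular matrix with units on the diagonal. In type $D$ the same holds for the rows $0,\dots,n-3,n-1,n$.

\smallskip
(S2) Suppose that the type is $B$ and $(\ga,j)=(2\al_n,n)$, or the type is $C$ and $(\ga,j)=(2\al_{n-1}+2\al_n,n-1)$. Then it is stable under all symmetric Laurent polynomials in the two variables $z_1,z_2$ of color $j$.
\smallskip

Indeed, for $i=j-1$ the product is proportional to
\[
1+\kappa(z_1+z_2)u+\big((q^2-1)(z_1+z_2)^2-\kappa[2]_q\,z_1z_2\big)u^2+\cdots,
\]
and the other expansion gives the same conclusion for $z_1^{-1},z_2^{-1}$.

We will also use the coefficient of $u^{-1}$ in \eqref{Z3} for $L^-$, which gives
\begin{equation}\label{Z4}
\sK_c\,y_jG_{cd}-\sK_d\,G_{cd}\,y_j=(Gp-pG)_{cd}\qquad(c>d).
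\end{equation}
Up to units, $y_i$ and $G_{b_ia_i}$ are the images of $x_{i,0}$ and $x_{i,-1}$.

\smallskip
\emph{Step 2: one color.} Suppose that $\al_j$ is not the short simple root in type $B$. Then row $b_j$ and column $a_j$ of $p$ vanish, and $p_{a_jb_j}=q_j^{-1}-q_j$. For $f=f^\pm_{b_ja_j}(u)$, relations \eqref{Z1} and \eqref{Z3} give
\[
y_jf=q_j^2fy_j+(1-q_j^2)f^2.
\]
Taking coefficients for both signs, we get $(z_1-q_j^2z_2)c_r\in\Kc$ for all $r\in\ZZ$, where $c_r=(z_1^r-z_2^r)/(z_1-z_2)$. Now
\[
(z_1^{\pm1}+z_2^{\pm1})\,c_r=c_{r\pm1}+(z_1z_2)^{\pm1}c_{r\mp1},
\]
and the elements $(z_1z_2)^kc_r$ span $\La$. So (S1) gives all quadratic relations of color $j$.

For $j=n$ in type $B$, take $(c,d)=(n+1,n)$ in \eqref{Z4}. The right side vanishes by Lemma~\ref{lem:sym}(iii). Thus $x_{n,0}x_{n,-1}-q_n^2x_{n,-1}x_{n,0}\in\Kc$, and (S2) applies.

\smallskip
\emph{Step 3: two colors $i<j$.} Take $(c,d)=(b_i,a_i)$ in \eqref{Z4}. If $A_{ij}=0$, then $\sK_c=\sK_d$ and the right side vanishes. For $(i,j)=(n-1,n)$ in type $D$ this uses Lemma~\ref{lem:sym}(iii). By (S1), all $[x_{i,r},x_{j,s}]$ lie in $\Kc$.

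If $A_{ij}\ne0$, then $b_i=a_j$, and the same entry shows that
\begin{equation}\label{G}
G_{b_ja_i}\ \text{ is a unit multiple of the image of }\ \ad_jx_{i,-1}.
\end{equation}
Now take \eqref{Z4} for the color $i$, with $(c,d)=(b_j,a_j)$. Its right side is a multiple of $G_{b_ja_i}$. In type $C$ with $j=n$ it has a second term, containing $G_{n+2,n}$, but this is also such a multiple by Lemma~\ref{lem:sym}(ii). So the image of $x_{i,0}x_{j,-1}$ lies in the $Z$-span of the images of $x_{j,-1}x_{i,0}$, $x_{j,0}x_{i,-1}$ and $x_{i,-1}x_{j,0}$. By (G1), $\pi$ is injective on this span. Hence the quadratic relation between these four words holds, and (S1) gives its $\La$-multiples.

\smallskip
\emph{Step 4: Serre relations.} Let $i<j$ and $A_{ij}\ne0$. Starting from $y_i=\sff_{i+1,i}$, apply \eqref{col} with the color $j$, repeated $1-A_{ji}$ times. Alternatively, apply it once with the color $j$ and then $-A_{ij}$ times with the color $i$. In either case the right side is a unit multiple of some $\sff_{di}$ at every step but the last, where it is zero. We get a vanishing iterated $q$-commutator of $y_i$ and $y_j$ of Serre degree, with coefficients in $\Ac$, one of which is a unit. Applying $\pi$ and (G1), we see that it is a unit multiple of the Serre element. By (S1), all $\ad_j^{\,1-A_{ji}}x_{i,s}$ and $\ad_i^{\,1-A_{ij}}x_{j,s}$ lie in $\Kc$.

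\smallskip
\emph{Step 5: the set $\Omega$.} In type $C$ put $a=n-1$ and $b=n+1$. By \eqref{col} and \eqref{G}, the images of $w_0$ and $w_{-1}$ are unit multiples of $\sff_{ba}$ and $G_{ba}$. Take the coefficient of $u^0v^{-1}$ in the entry $\langle bb|\cdot|aa\rangle$ of the mixed relation \eqref{RLL} for $L^{[n-1]}$. It says that $\sff_{ba}t_a$ commutes with $G_{ba}t_a^{-1}$. By \eqref{wt}, this means that $w_0w_{-1}-q^2w_{-1}w_0\in\Kc$. Now (S2) gives \eqref{O1}.

By Theorem~\ref{thm:rel}, $\Kc$ now contains all elements of $I$ involving at most two colors. Lemma~\ref{lem:lin} then gives \eqref{O2} and \eqref{O3} with $r=s=0$, and (S1) gives them in general. Together with Proposition~\ref{prop:cartan}, this proves that we have a homomorphism.

\smallskip
\emph{Step 6: surjectivity.} The image is $\tau$-stable and contains the coefficients of $\ell^\pm_{11}(u)$, the $y_j$ and the $t_{b_j}t_{a_j}^{-1}$. For each $d>1$ there are $c<d$ and $j$ with $\ep_c-\ep_d=\al_j$. Row $c$ of \eqref{Z} expresses row $d$ of $L$ through row $c$, and it expresses $\ell_{d1}$ through $\ell_{c1}$. So the image contains the first columns of $L^\pm(u)$, then by $\tau$ the first rows, and then all rows.
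\end{proof}

\section{The isomorphism theorems}

\begin{proof}[Proof of the Main Theorem]
First let $\kk$ be as in Section~\ref{sec:gauss}. By Corollary~\ref{cor:proj} and Proposition~\ref{prop:tri}, $\overline U_\kk$ is a projective $\kk$-module. So it embeds in $\overline U_\KK=\Ue_\KK$. Every element of the latter is a sum $\sum_{\mathfrak m}\mathfrak m\,u_{\mathfrak m}$, where $\mathfrak m$ runs over ordered monomials in the coefficients of $\phi_0^\pm(u)$ and $u_{\mathfrak m}\in U_q(\wh\g)$.

Filter $\Hc$ by placing the coefficient of $u^{\pm r}$ in $\eta^\pm(u)$ in degree $r$. The leading term of $\pi\Phi(\mathfrak m\,u_{\mathfrak m})$ is $\mathfrak m(\eta)\ot t_1^k\,u_{\mathfrak m}$ for some $k\in\ZZ$. So $\pi\Phi$ is injective by (G2), and the map of Theorem~\ref{thm:hom} is an isomorphism.

Both algebras are given by generators and relations. By base change, $\overline U_\kk\cong U(R)_\kk$ for every $\Bc$-algebra $\kk$ and every $\theta$. With Theorem~\ref{thm:rel}, this proves (ii). If $d_\g$ is invertible, then $\kk$ is a $\Bc$-algebra and the images of $\Omega$ vanish in $\Ue_\kk$. This proves the sufficiency in (i).

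Suppose that $\Phi$ is an isomorphism but $d_\g$ is not invertible. Reducing modulo a maximal ideal, we may assume that $\kk$ is a field in which $d_\g=0$. One of the cases of Proposition~\ref{prop:bad} then applies. By Proposition~\ref{prop:tri}, it provides an element of $I$ whose image in the negative half of $\Ue_\kk$ is nonzero. In cases (b), (c), (d) the field $\kk$ is a $\Bc$-algebra, so $\Phi$ annihilates this element. In case (a) the element is $[\ad_2x_{1,0},\ad_2x_{3,0}]$, and Lemma~\ref{lem:lin} applies to it. The polynomials $S_d$ have degrees at most $2\al_2+\al_3$, so they lie in $\Id$ by Proposition~\ref{prop:dec}. Since $\Phi$ is a homomorphism, $S_d(y)=0$, and again $\Phi$ annihilates the element. This contradicts injectivity.
\end{proof}

We finish with the normalized form of the theorem in type $C$. Let $q\in\mathbb C^\times$ satisfy $q^4\ne1$ and $\xi^k\ne-1$ for all $k\geqslant1$. The second condition ensures that the equation
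\[
f(u)f(\xi u)=\big((1-q^{-2}u)(1-q^2u)(1-\xi u)(1-\xi^{-1}u)\big)^{-1}
\]
has a unique solution in $1+u\,\mathbb C[[u]]$. Put $g(u)=f(u)(u-q^{-2})(u-\xi)$ and $\theta^\circ(u)=g(q^{-c}u)/g(q^cu)$. The algebra $U^R_q(\wh{\mathfrak{sp}}_{2n})$ of \cite{JLM1} is the quotient of $U(R)_{\mathbb C}$, with $\theta=\theta^\circ$, by the relations
\begin{equation}\label{unit}
L^\pm(u)\,D\,L^\pm(\xi u)^{\rm t}D^{-1}=1,\qquad D=\operatorname{diag}[q^{\bar a}],\quad e_{ab}^{\rm t}=\varsigma_a\varsigma_b\,e_{b'a'}.
\end{equation}
As in \cite[Sec.~2.2]{JLM1}, we adjoin to $U_q(\wh{\mathfrak{sp}}_{2n})$ a square root of $k_n=\phi_n^+(0)^{-1}$. It is to be mapped to $t_n$.

\begin{cor}\label{cor:norm}
For such $q$, formulas \eqref{Phi} define an isomorphism $U_q(\wh{\mathfrak{sp}}_{2n})\to U^R_q(\wh{\mathfrak{sp}}_{2n})$ if and only if $q^8\ne1$ and, when $n\geqslant3$, also $q^6\ne1$.
\end{cor}

\begin{proof}
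The conditions are necessary, since the nonzero elements of the kernel found above lie in the negative half of the Drinfeld algebra.

For the converse, let $\Ac'$ be obtained from $\Ac$ by inverting $d_\g$ and all $1+\xi^k$, and take $\theta=\theta^\circ$. Then $\Hc$ is commutative, and the argument above shows that $\pi$ is injective on $U(R)_{\Ac'}$. Put
\[
z^\pm(u)=h^\pm_{n+1}(u)\prod_{i=1}^nh^\pm_i(\xi q^{2i-2}u)\prod_{i=1}^{n-1}h_i^\pm(\xi q^{2i}u)^{-1}.
\]
These series equal $1$ in the generic algebra $U_q^R$, by \cite[Sec.~4.5]{JLM1}. So $\pi$ takes both $z^\pm(u)\,1$ and the left side of \eqref{unit} to the central series $\eta^\pm(u)\eta^\pm(\xi u)$. Hence they are equal and central over $\Ac'$, and remain so after specialization.

Now $z^\pm(u)$ is $\phi^\pm_0(u)\phi^\pm_0(\xi u)$ times a product of shifts of the series $\phi^\pm_i$, $i\geqslant1$, and their inverses. Since all $1+\xi^k$ are nonzero, the nonconstant coefficients of $z^\pm(u)$ can replace those of $\phi_0^\pm(u)$ by a triangular change of generators. By Proposition~\ref{prop:tri}, $\Ue_{\mathbb C}$ is the polynomial algebra in these coefficients over the Drinfeld algebra with $t_n^{\pm1}$ adjoined. The constant terms of $z^\pm(u)$ are $(t_n^2k_n^{-1})^{\pm1}$. So the quotient by $z^\pm(u)=1$ is $U_q(\wh{\mathfrak{sp}}_{2n})$ with $k_n^{\pm1/2}$ adjoined, and the Main Theorem completes the proof.
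\end{proof}

\end{document}
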